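# Wild ramification and the six operations over bases of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yatagawa proved that having the same wild ramification is preserved by direct images over an excellent henselian trait. Guo extended this to excellent regular bases of dimension at most one. We remove the restriction on the base. The result holds for $Rf_!$ over every base scheme, and for $Rf_*$, $Rf^!$ and duality on quasi-excellent schemes. It also extends to tame inertia of order prime to the coefficient characteristics. We deduce this from a trace formula over valued fields of arbitrary rank, and from an extension of Laumon's comparison of $Rf_*$ and $Rf_!$ to all quasi-excellent schemes.

## 1. Introduction

The coefficient fields $\Lambda,\Lambda',\Lambda_j$ are finite. Their characteristics may differ, and are invertible on all schemes considered, including the base $S$. We write $K_c(X,\Lambda)$ for the Grothendieck group of constructible sheaves, and $f_!,f_*,f^*,f^!$ for the maps induced by the derived functors. Quasi-excellent schemes are noetherian by convention.

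### Known results

Deligne showed that the Euler characteristic of a sheaf depends only on its rank and its wild ramification at infinity [I]. Vidal proved relative versions over an excellent henselian trait [V1, V2].

Saito and Yatagawa introduced a weaker condition, *having the same wild ramification*, which compares dimensions of fixed spaces [SY]. Yatagawa proved that it is preserved by $f_!$, and hence by $f_*$, $f^!$ and duality, over an excellent henselian trait [Y, Theorem 0.1, Corollary 4.1].

The most general result of this kind that I know is due to Guo [G]. He defines wildly compatible systems over any excellent base $S$, with the notions of Vidal and Yatagawa as special cases. He proves their stability under the six operations when **$S$ is excellent, regular and of dimension at most one**.

There are two related results of H. Kato. The first is a pointwise theorem for nearby cycles over a trait [K2]. The second says that alternating traces of inertia on cohomology with constant coefficients are integers independent of $\ell$ [K1]. An appendix to [K1] by Lu and Zheng extends the second result to arbitrary bases.

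### Definitions

We use valuations, following Gabber's valuative criterion [V2, §6]. Fix a set $\Pi$ of primes containing none of the coefficient characteristics. Wild ramification is the case $\Pi=\varnothing$.

A **datum** is a triple $(L,O,\sigma)$ with the following properties.

- $L$ is an algebraically closed field and $O$ is a valuation ring of $L$, of any rank. We allow $O=L$. The residue field $\kappa$ has characteristic exponent $p$, different from the coefficient characteristics.
- $\sigma$ is an automorphism of $L$ with finite orbits. It preserves $O$ and acts trivially on $\kappa$.
- Put $K=L^\sigma$, a perfect field. The supernatural order of the procyclic group $\Sigma=\mathrm{Gal}(L/K)$ involves only $p$ and primes in $\Pi$.

A datum $(L',O',\sigma')$ *extends* $(L,O,\sigma)$ if $L\subset L'$, $O'\cap L=O$ and $\sigma'|_L=\sigma$.

A **test point** of an $S$-scheme $X$ is a datum together with a point $x\in X(K)$. It is **over $S$** if $\operatorname{Spec}K\to S$ extends to $\operatorname{Spec}(O\cap K)$. If $\xi$ is a test point and $n\in\mathbf Z$, replacing $\sigma$ by $\sigma^n$ gives a test point $\xi^n$.

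Let $A_\ell$ be the ring of Witt vectors of $\overline{\mathbf F}_\ell$ and $E_\ell$ its fraction field. Embed each coefficient field of characteristic $\ell$ in $\overline{\mathbf F}_\ell$. The Brauer trace $\mathrm{Br}$ is the sum of the Teichmüller lifts of the eigenvalues. For $a\in K_c(X,\Lambda)$, put
$$\mathrm{Br}(\xi,a)=\mathrm{Br}(\sigma,a_{\bar x})\in E_\ell .$$

Classes $a\in K_c(X,\Lambda)$ and $b\in K_c(X,\Lambda')$ have the **same $\Pi$-ramification over $S$** if $\dim a_{\bar x}^\sigma=\dim b_{\bar x}^\sigma$ at every test point over $S$.

More generally, following Guo, let $a_j\in K_c(X,\Lambda_j)$ be a finite family and let $W\subset\prod_jE_{\ell_j}$ be a $\mathbf Q$-subspace. The family is **$W$-compatible over $S$** if $(\mathrm{Br}(\xi,a_j))_j\in W$ at every test point over $S$.

In §2 we check that the first notion is a special case of the second. We also check that for $\Pi=\varnothing$ they agree with the definitions by compactifications.

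### Results

Call $\omega\in D^b_c(X,\Lambda)$ *normalized* if, for each $x\in X$, we have $R\Gamma_x(\omega)\simeq\Lambda(\delta_x)[2\delta_x]$ for some integer $\delta_x$. Here $R\Gamma_x(\omega)$ is the restriction to $x$ of $Ri^!\omega$, where $i:\overline{\{x\}}\to X$. Gabber's dualizing complexes [ILO, XVII] are normalized in this way. So is $Rh^!\Lambda$ when $h$ is separated of finite type with regular quasi-excellent target. Put $D=R\mathcal Hom(-,\omega)$.

**Theorem A.** *Let $S$ be any scheme. Let $f:X\to Y$ be a separated, finitely presented morphism of quasi-compact quasi-separated $S$-schemes.*

1. *The maps $f^*$ and $f_!$ preserve $W$-compatibility over $S$.*
2. *If $Y$ is quasi-excellent, so do $f_*$ and $f^!$.*
3. *If $X$ is quasi-excellent, so does $D$, for normalized $\omega$. If moreover $W$ is closed under multiplication, so do $\otimes$ and $R\mathcal Hom$.*

*In particular, under these hypotheses, $f^*,f_!,f_*,f^!$ and $D$ preserve having the same wild ramification, and more generally having the same $\Pi$-ramification.*

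Compared with [Y] and [G], there is no condition of dimension, regularity or excellence on $S$. The schemes $X$ and $Y$ need not be of finite type over $S$, and $\Pi$ need not be empty. Some hypothesis is needed in (2), since $Rf_*$ does not preserve constructibility on general noetherian schemes [ILO, XIX].

The extra generality matters even for varieties. After base change, one may take for $S$ the strict localization of $Y$ at a point $y$. The theorem then says that the wild ramification of $f_!a$ and $f_*a$ at $y$ depends only on the wild ramification of $a$ along valuations centred above $y$.

Theorem A follows from the next two theorems.

**Theorem B (trace formula).** *Let $(L,O,\sigma)$ be a datum and $X$ a separated $K$-scheme of finite type. Let $a_j\in K_c(X,\Lambda_j)$ be a finite family. There are finitely many test points $\xi_i$ of the $K$-scheme $X$, whose data extend $(L,O,\sigma)$, and numbers $c_i\in\mathbf Z[1/p,\,1/r:r\in\Pi]$, such that for every $j$*
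$$\mathrm{Br}\big(\sigma,R\Gamma_c(X_L,a_j)\big)=\sum_i c_i\,\mathrm{Br}(\xi_i,a_j).$$

Let $J(X)\subset K_c(X,\Lambda)$ be the ideal generated by $[\Lambda(1)]-1$.

**Theorem C (Laumon's theorem for quasi-excellent schemes).** *Let $f:X\to Y$ be separated of finite type, with $Y$ quasi-excellent. Then*
$$f_*\equiv f_!\pmod{J(Y)},\qquad f^!\equiv f^*\pmod{J(X)}.$$

For example, let $U$ be an open subset of the punctured spectrum of a quasi-excellent strictly henselian local ring. Then $\chi(U,\mathcal F)=0$ for every constructible $\mathcal F$.

Theorem C was known for schemes of finite type over a field [La] or over a regular base of dimension at most one (see [IZ]). To my knowledge the general case is new. It is the step needed to pass from $f_!$ to the other operations over a base of higher dimension.

**Sources of the methods.** Theorem B uses Deligne's argument from Brauer theory [I] and Vidal's reduction to nodal curves [V2]. We carry these out directly over a valuation ring. Theorem C follows Laumon in passing through nearby cycles. The finiteness needed for this is Proposition 6, whose proof adapts Gabber's method for the constructibility of $Rf_*$ [ILO, XIII].

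## 2. Test points

### Dimensions and traces

For an algebraic number $u$, let $\mathrm{av}(u)$ be the average of its conjugates over $\mathbf Q$. The map $\mathrm{av}$ is $\mathbf Q$-linear. Let $M$ be a virtual representation of a cyclic group $\langle\sigma\rangle$ of order $N$ prime to $\ell$. Orthogonality and Möbius inversion give
$$\dim M^\sigma=\frac1N\sum_{n\bmod N}\mathrm{av}\,\mathrm{Br}(\sigma^n,M),$$
$$\mathrm{av}\,\mathrm{Br}(\sigma,M)=\frac1{\varphi(N)}\sum_{n\in(\mathbf Z/N)^\times}\mathrm{Br}(\sigma^n,M)=\frac1{\varphi(N)}\sum_{e\mid N}\mu(e)\frac Ne\dim M^{\sigma^e}.$$
For $N$ a prime power, the second identity is [SY, Lemma 4.1]. Test points are closed under taking powers. Hence having the same $\Pi$-ramification is $W_0$-compatibility, where
$$W_0=\{(u,u'):u,u'\text{ algebraic over }\mathbf Q,\ \mathrm{av}(u)=\mathrm{av}(u')\}.$$

### Monodromy

Let $\pi:V\to X$ be a torsor under a finite group $G$, acting on the left. A $\Lambda[G]$-module $M$ defines the sheaf $\mathcal F_M=(\pi_*\Lambda\otimes M)_G$.

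Let $\xi$ be a test point and choose $v\in V(L)$ above $x$. There is a unique $g\in G$ with $\sigma v=g^{-1}v$. We call it a *monodromy* of $\xi$. Its order divides the order of $\Sigma$. Since $\sigma(v\otimes m)=v\otimes gm$, we have
$$\mathrm{Br}(\xi,\mathcal F_M)=\mathrm{Br}(g,M).\tag{1}$$

**Lemma 1.** *Let $F$ be a field and $O_F$ a valuation ring of $F$, of residue characteristic exponent $p$. Let $\tau$ be an automorphism of $F$ with finite orbits, which preserves $O_F$ and acts trivially on its residue field. Suppose that the order of $\mathrm{Gal}(F/F^\tau)$ involves only $p$ and primes in $\Pi$. Then $(F,O_F,\tau)$ extends to a datum.*

*If moreover $v\in V(F)$ satisfies $\tau v=g^{-1}v$, then this datum and $\pi(v)$ form a test point with monodromy $g$.*

*Proof.* Extend $O_F$ to a valuation ring $O'$ of $\overline F$, and extend $\tau$ to $\overline F$. The group $\mathrm{Aut}(\overline F/F)$ acts transitively on the extensions of $O_F$. The stabilizer of $O'$ surjects onto the automorphism group of the residue extension. We can therefore choose the extension of $\tau$ so that it preserves $O'$ and acts trivially on its residue field.

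This element lies in the profinite group $\mathrm{Aut}(\overline F/F^\tau)$. Its component at the primes of $\Pi\cup\{p\}$ still extends $\tau$, and gives the datum. Finally, $\pi(v)$ is fixed by $\tau$, which gives the last assertion. ∎

### Comparison with compactifications

The next statement is a form of Gabber's valuative criterion; compare [V2, §6] and [K1, §2].

**Proposition 2.** *Let $\Pi=\varnothing$, let $S$ be quasi-excellent, and let $X$ be separated of finite type over $S$. A family $(a_j)$ is $W$-compatible over $S$ if and only if $X$ has a finite partition into normal connected locally closed subschemes $U$ with the following property.*

*There are a connected $G$-torsor $V\to U$, virtual representations $M_j$ of $G$ with $a_j|_U=[\mathcal F_{M_j}]$, and a normal compactification $\overline U$ over $S$. Let $\overline V$ be the normalization of $\overline U$ in $V$. Whenever $g\in G$ has $p$-power order and fixes a geometric point of $\overline V$ of characteristic exponent $p$, we have $(\mathrm{Br}(g,M_j))_j\in W$.*

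*Proof.* Suppose that the partition exists. A test point over $S$ lies in some stratum $U$. Choose $v$ and $g$ as above. By properness, $v$ extends uniquely to an $O$-point of $\overline V$ over $S$, and this extension is fixed by $g\sigma$. Its reduction is a $\kappa$-point fixed by $g$. The order of $g$ is a power of $p$, so (1) gives compatibility.

Conversely, suppose that the family is compatible. By noetherian induction it suffices to find one nonempty open stratum in $X_{\rm red}$. Choose a normal connected open $U$ with $V$ and $M_j$ as in the statement. Let $F\subset F'$ be the function fields of $U$ and $V$. Test points with $O=L$ and $\sigma=1$ give the condition for $g=1$.

Let $g\neq1$ have order a power of a prime $p$, and suppose that $(\mathrm{Br}(g,M_j))_j\notin W$. For each normal model $\overline U$ of $F$, proper over $S$, consider the characteristic $p$ part of the fixed scheme of $g$ in $\overline V$.

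Suppose that all these closed subschemes are nonempty. The models form a cofiltered system, so compactness in the constructible topology gives a compatible system of points in these subschemes. The union of the corresponding local rings of the $\overline U$ is a valuation ring of $F$. The union of the local rings of the $\overline V$ is a localization of its integral closure in $F'$, and so is a valuation ring of $F'$. It is stable under $g$, and $g$ acts trivially on its residue field, which has characteristic $p$. Lemma 1 then gives a test point over $S$ with monodromy $g$. This contradicts (1).

Hence the subscheme is empty for some model. Choose a model which works for all such $g$, and shrink $U$ so that it is open in this model. ∎

For $W=W_0$ and $S$ a trait, this is the condition of [Y, Lemma 2.5]. There $p$ always denotes the residue characteristic of $S$. This makes no difference, because a nonempty fixed scheme is proper over $S$ and so meets the closed fibre. Thus Theorem A contains [Y, Theorem 0.1 and Corollary 4.1].

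## 3. Curves over a valuation ring

Fix a datum $(L,O,\sigma)$, and let $\mathfrak m$ be the maximal ideal of $O$. The ring $O$ is strictly henselian.

If $g$ is an automorphism of a $K$-scheme $V$, let $(\sigma,g)$ denote the automorphism $g\times\operatorname{Spec}(\sigma^{-1})$ of $V_L$. It acts on $V(L)$ by $v\mapsto g\sigma v$. We let it act on functions and on cohomology by transport of structure, so that it acts on constants by $\sigma$. Traces on $H^*$ and $H_c^*$ are alternating sums.

**Proposition 3.** *Let $V$ be a smooth separated $K$-curve of finite type, and $g$ a $K$-automorphism of finite order. Put $\tau=(\sigma,g)$. Then*
$$\lambda=\mathrm{Tr}\big(\tau,H^*_c(V_L,\mathbf Q_q)\big)$$
*is an integer independent of the prime $q\neq p$.*

*If $\lambda\ne0$, then $V_L$ has a $\tau$-stable component whose function field has a $\tau$-stable valuation ring extending $O$, with residue field $\kappa$.*

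The first assertion also follows from the appendix to [K1]. The computation below gives both assertions.

*Proof.* Components which are not $\tau$-stable contribute zero. Let $C$ be the smooth compactification of a $\tau$-stable component. That component contributes the trace on $H^*(C)$ minus the number of fixed boundary points.

If $z$ is a fixed boundary point, the preimage of $O$ under $\mathcal O_{C,z}\to L$ is a valuation ring of the required kind. It therefore suffices to prove both assertions for the trace on $H^*(C)$.

**Step 1: a model.** Mark a finite $\tau$-stable set of at least three points of $C$. The stack of stable pointed curves is proper over $\mathbf Z$ [Kn], and $L$ is algebraically closed. So the marked curve has a unique stable model $\mathcal C$ over $O$. By uniqueness, $\tau$ extends to $\mathcal C$. It acts $\kappa$-linearly on the special fibre.

At a node $v$ of the special fibre, the model is étale locally given by $xy=a_v$ with $a_v\in\mathfrak m$ [St, Tag 0CBY]. We have $a_v\neq0$ because $C$ is smooth. The singular subscheme, defined by the first Fitting ideal of $\Omega^1_{\mathcal C/O}$, is finite over $O$. It is therefore $\coprod_v\operatorname{Spec}O/(a_v)$.

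Choose $b_v$ with $b_v^2=a_v$, and blow up the $\tau$-stable subscheme $\coprod_v\operatorname{Spec}O/(b_v)$. Locally this is the blow-up of $(x,y,b_v)$ on $xy=b_v^2$. Its three charts are
$$xu=b_v,\qquad yw=b_v,\qquad x'y'=1.$$
So the new model is again nodal. Each of its nodes has exactly one branch on an exceptional component. Replace $\mathcal C$ by this model. Then $\tau$ preserves both branches at every node that it fixes.

**Step 2: vanishing cycles.** Let $j:C\to\mathcal C$ and $i:\mathcal C_\kappa\to\mathcal C$ be the inclusions. Proper base change gives
$$R\Gamma(C,\mathbf Z/q^n)=R\Gamma(\mathcal C_\kappa,i^*Rj_*\mathbf Z/q^n).$$
Let $\Phi$ be the cone of $\mathbf Z/q^n\to i^*Rj_*\mathbf Z/q^n$. By local acyclicity of smooth morphisms, $\Phi$ is supported at the nodes. Since $\sigma$ acts trivially on $\kappa$, it fixes the $q$-power roots of unity, and we may ignore Tate twists.

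The stalk $\Phi_v$ depends only on the local equation $xy=a$. We compute it on the conic $Q:xy=az^2$ in $\mathbf P^2_O$, which has a single node. The generic fibre of $Q$ is $\mathbf P^1$ and its special fibre is a pair of lines. Specialization is bijective on $H^0$, and both groups $H^1$ vanish. On $H^2$ it is a surjection $(\mathbf Z/q^n)^2\to\mathbf Z/q^n$, as one sees from the class of the section $(1:0:0)$. Hence $\Phi_v$ is free of rank one and concentrated in degree one.

Suppose that $\tau$ fixes $v$. We show that it acts trivially on $H^1(\Phi_v)$. Let $B$ be the henselization of $\mathcal C$ at $v$, and put $B_L=B\otimes_OL$. Let $\mathfrak p=(\mathfrak m,y)$ be the prime of one branch. Then $B/\mathfrak p$ is a discrete valuation ring with uniformizer $x$.

The local ring $B_{\mathfrak p}$ is ind-étale over the Gauss valuation ring $O[x]_{\mathfrak m[x]}$. So it is a valuation ring with the same value group as $O$. The image of any $h\in B_L^\times$ in its fraction field can thus be written $cu$, with $c\in L^\times$ and $u\in B_{\mathfrak p}^\times$. Let $s(h)$ be the order of the reduction of $u$ in $\mathrm{Frac}(B/\mathfrak p)$.

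This defines a homomorphism $s:B_L^\times\to\mathbf Z$ with $s(x)=1$. It is $\tau$-invariant because $\tau$ preserves $\mathfrak p$. With Kummer theory we obtain equivariant maps
$$\mathbf Z/q^n\twoheadleftarrow B_L^\times/(B_L^\times)^{q^n}\hookrightarrow H^1(B_L,\mu_{q^n})\simeq H^1(\Phi_v).$$
The last group has order $q^n$, so both arrows are bijective. Hence $\tau$ acts trivially on $H^1(\Phi_v)$.

**Step 3: conclusion.** Pass to the limit over $n$ in the long exact sequences of cohomology, whose terms are finite. We obtain
$$\mathrm{Tr}(\tau,H^*(C))=\mathrm{Tr}(\tau,H^*(\mathcal C_\kappa))-\#\{\text{fixed nodes}\}=\mathrm{Tr}(\tau,H_c^*(\mathcal C_\kappa^{\rm sm})).$$
Let $T^\circ$ run through the $\tau$-stable components of $\mathcal C_\kappa^{\rm sm}$, and let $T$ be the smooth compactification of $T^\circ$. By the Lefschetz formula over $\kappa$, the last trace equals
$$\sum_T\Big((\Gamma_\tau\cdot\Delta)_{T\times T}-\#(T\setminus T^\circ)^\tau\Big).$$
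This is an integer independent of $q$.

If it is nonzero, then $\tau$ fixes a closed point $z$ of some $T$. The local ring $R$ of $\mathcal C$ at the generic point of $T^\circ$ is essentially étale over a Gauss valuation ring. So $R$ is a valuation ring of $L(C)$ which extends $O$ and has residue field $\kappa(T)$. The preimage of $\mathcal O_{T,z}$ in $R$ is the required valuation ring. ∎

## 4. Proof of Theorem B

**Lemma 4.** *Let $V\to X$ be a $G$-torsor of separated $K$-schemes of finite type. Let $q\notin\Pi\cup\{p\}$ be a prime, and put $\lambda_q(g)=\mathrm{Tr}((\sigma,g),H_c^*(V_L,\mathbf Q_q))$.*

1. *If $q$ divides the order of $g$, then $\lambda_q(g)=0$.*
2. *We have $\lambda_q(g)/|Z_G(g)|\in\mathbf Z_q$, where $Z_G(g)$ is the centralizer.*
3. *If $\Lambda$ has characteristic $q$ and $M$ is a finite $\Lambda[G]$-module, then*
$$\mathrm{Br}(\sigma,R\Gamma_c(X_L,\mathcal F_M))=\frac1{|G|}\sum_{g\ q\text{-regular}}\lambda_q(g)\,\mathrm{Br}(g,M).$$

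*Proof.* Since $G$ acts freely, there is a bounded complex $P$ of finite projective $\mathbf Z_q[G]$-modules with compatible isomorphisms $P/q^n\simeq R\Gamma_c(V_L,\mathbf Z/q^n)$; see [SGA4½, Rapport, §4]. The projection formula gives
$$R\Gamma_c(X_L,\mathcal F_M)\simeq(P\otimes M)_G.$$

The group $\Sigma$ acts on each $P/q^n$, as an object of the derived category, through a finite quotient. These actions are compatible. The derived endomorphism ring $\mathrm{End}(P)=\varprojlim\mathrm{End}(P/q^n)$ is a finite $\mathbf Z_q$-algebra, so its unit group has an open pro-$q$ subgroup. The order of $\Sigma$ is prime to $q$. Hence $\sigma$ acts on $P$ with finite order $m$ prime to $q$.

Splitting the corresponding idempotents gives
$$P\otimes A_q\simeq\bigoplus_{\zeta^m=1}P_\zeta .$$
Here $P_\zeta$ is a perfect complex of $A_q[G]$-modules on which $\sigma$ acts by $\zeta$. Let $\theta_\zeta$ be its virtual character. Then $\lambda_q=\sum_\zeta\zeta\,\theta_\zeta$.

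Now let $Q$ be a finite projective $A_q[G]$-module with character $\theta$. By [Se, §§16, 18], $\theta$ vanishes on elements of order divisible by $q$. Moreover, after extending the scalars of $M$ to $\overline{\mathbf F}_q$,
$$\dim(Q\otimes M)_G=\frac1{|G|}\sum_{g\ q\text{-regular}}\theta(g)\,\mathrm{Br}(g,M).$$
If $g$ is $q$-regular, each eigenspace of $g$ in $Q$ is projective, hence free, over the group ring of a Sylow $q$-subgroup of $Z_G(g)$. So $\theta(g)\in|Z_G(g)|A_q$.

Apply these three facts to each $P_\zeta$, multiply by $\zeta$, and sum. ∎

*Proof of Theorem B.* Both sides are additive for partitions of $X$, so we may assume that $X$ is affine. Embed $X$ in $\mathbf A^n_K$ and extend the classes by zero. Test points outside $X$ contribute zero and can be discarded. So we may assume that $X=\mathbf A^n_K$ with $n\ge1$.

**The case $n=1$.** Choose a dense open $U\subset\mathbf A^1_K$ and a $G$-torsor $V\to U$ such that $a_j|_U=[\mathcal F_{M_j}]$ for all $j$, with $M_j$ virtual representations of $G$.

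Consider first a point outside $U$. If it is rational, it gives a test point with datum $(L,O,\sigma)$ and coefficient $1$. Otherwise its cohomology is induced from a proper open subgroup of $\Sigma$, and the generator $\sigma$ has Brauer trace zero on it.

It remains to treat $U$. By Proposition 3, $\lambda(g)=\lambda_q(g)$ is an integer independent of $q$. Apply Lemma 4 for every $q\notin\Pi\cup\{p\}$. It shows that $\lambda(g)=0$ unless the order of $g$ involves only $p$ and primes in $\Pi$. It also shows that
$$c_g=\lambda(g)/|Z_G(g)|\in\mathbf Z[1/p,\,1/r:r\in\Pi],$$
and that for every $j$
$$\mathrm{Br}(\sigma,R\Gamma_c(U_L,a_j))=\sum_{[g]:\,\lambda(g)\ne0}c_g\,\mathrm{Br}(g,M_j).$$
The sum runs over conjugacy classes.

Suppose that $\lambda(g)\neq0$, and put $\tau=(\sigma,g)$. Proposition 3 gives the function field $F$ of a component of $V_L$, and a $\tau$-stable valuation ring $O_F$ extending $O$. Its residue field is $\kappa$, so $\tau$ acts trivially on it. The profinite group generated by $\tau$ on $F$ is a subquotient of $\Sigma\times\langle g\rangle$. The generic point $v\in V(F)$ satisfies $\tau v=g^{-1}v$.

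Lemma 1 therefore gives a test point $\xi_g$ with monodromy $g$, whose datum extends $(L,O,\sigma)$. By (1), $\mathrm{Br}(\xi_g,a_j)=\mathrm{Br}(g,M_j)$ for all $j$. This proves the case $n=1$.

**Induction on $n$.** Let $\rho:\mathbf A^n\to\mathbf A^{n-1}$ be a projection. The induction hypothesis for the family $(\rho_!a_j)$ gives
$$\mathrm{Br}(\sigma,R\Gamma_c(\mathbf A^n_L,a_j))=\sum_i c_i\,\mathrm{Br}(\eta_i,\rho_!a_j).$$
By proper base change, $\mathrm{Br}(\eta_i,\rho_!a_j)$ is the Brauer trace on the compactly supported cohomology of the fibre over $\eta_i$. That fibre is an affine line. Apply the case $n=1$ to it, with the datum of $\eta_i$, and substitute. ∎

**Remark.** Denominators $p$ are unavoidable. Take $K=L$ of characteristic $p>0$ and $X=\mathbf A^1$. Consider the Artin–Schreier sheaves $\mathcal L_\psi$ for all $p$ characters $\psi$ of $\mathbf F_p$. Their Euler characteristics are $1$ for $\psi=1$ and $0$ otherwise. By Fourier inversion, the coefficients of the test points with any given monodromy must add up to $1/p$.

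## 5. Proof of Theorem C

In this section $\Lambda$ has characteristic $\ell$. We use three theorems of Gabber.

**(G1) Finiteness** [ILO, XIII, 1.1.1]. For a morphism $f$ of finite type between quasi-excellent $\mathbf Z[1/\ell]$-schemes, $Rf_*$ preserves $D^b_c(-,\Lambda)$.

**(G2) Weak local uniformization** [ILO, VII, 1.1, together with II, 3.2.1]. Let $X$ be integral and quasi-excellent, and let $Z\subsetneq X$ be closed. There are finitely many regular $X$-schemes $X_\alpha$ of finite type, in which the preimage of $Z$ is the support of a strict normal crossings divisor. There is also a proper surjection $X'\to X$ such that $X'$ is covered by open subsets, each admitting an $X$-morphism to some $X_\alpha$.

**(G3) Absolute purity** [ILO, XVI, 3.1.4]. Let $B$ be a regular strictly henselian local $\mathbf Z[1/\ell]$-algebra, and let $t_1,\dots,t_r$ be part of a regular system of parameters. Then $H^*(B[1/t_1\cdots t_r],\Lambda)$ is the exterior algebra on the Kummer classes of the $t_i$. Equivalently, the Kummer tower identifies it with $H^*(\mathbf Z_\ell(1)^r,\Lambda)$.

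We also use that constructible sheaves on a noetherian scheme are stable under subobjects, quotients and extensions [SGA4, IX, §2].

**Lemma 5.** *Let $X$ be noetherian. A class $a\in K_c(X,\Lambda)$ lies in $J(X)$ if its restriction to every point $x$ lies in $J(\operatorname{Spec}k(x))$.*

*Proof.* We may assume that $X$ is reduced. For a generic point $\eta$, the group $K_c(\eta,\Lambda)$ is the colimit of the groups $K_c(U,\Lambda)$ over the open neighbourhoods $U$ of $\eta$. So $a|_U\in J(U)$ for some $U$. The class $a$ is the sum of the extensions by zero of $a|_U$ and $a|_{X\setminus U}$. We conclude by noetherian induction. ∎

### Pro-$\ell$ nearby cycles

Let $X$ be quasi-excellent and let $t\in\Gamma(X,\mathcal O_X)$. Let $j:U=X[1/t]\to X$ and $i:V(t)\to X$ be the inclusions. Put
$$U_n=U[T]/(T^{\ell^n}-t),\qquad U_\infty=\varprojlim U_n,$$
and let $j_n$ and $j_\infty$ be their maps to $X$. Define
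$$\Psi_X(\mathcal F)=i^*Rj_{\infty*}(\mathcal F|_{U_\infty}).$$
Its cohomology sheaves are
$$\Psi^k_X(\mathcal F)=\varinjlim_n\, i^*R^kj_{n*}(\mathcal F|_{U_n}).$$

For $h:X'\to X$, define $\Psi_{X'}$ using the function $h^*t$. There are base change maps $h^*\Psi_X\to\Psi_{X'}h^*$. They are compatible with composition, and are isomorphisms for open immersions. If $h$ is proper, proper base change gives $\Psi_XRh_*\simeq Rh_*\Psi_{X'}$.

The morphism $j_\infty$ is not of finite type, so (G1) does not apply to it.

**Proposition 6.** *For every constructible sheaf $\mathcal F$ on $U$ and every $k$, the sheaf $\Psi^k_X(\mathcal F)$ is constructible.*

*Proof.* **Step 1: normal crossings.** Suppose that $X$ is regular, that $V(t)$ is the support of a strict normal crossings divisor, and that $\mathcal F=\Lambda$.

In the strict localization at a geometric point of $V(t)$, write $t=u\,t_1^{m_1}\cdots t_r^{m_r}$, with $u$ a unit, $r\ge1$ and all $m_i\geq1$. The unit $u$ has a compatible system of $\ell$-power roots. Put $I=\mathbf Z_\ell(1)^r$, and let $m:I\to\mathbf Z_\ell(1)$ be the linear form with coefficients $m_i$. Over the strict localization, $U_n$ corresponds to the $I$-set $\mu_{\ell^n}$, on which $I$ acts by translation through $m$.

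Every finite continuous $\Lambda[I]$-module is an iterated extension of trivial modules. So the identification in (G3) holds with any such module as coefficients.

Let $\ell^e$ be the exact power of $\ell$ dividing $\gcd(m_i)$. Put $N=\ker m$ and $I_n=m^{-1}(\ell^n\mathbf Z_\ell(1))$. For $n\geq e$ the $I$-set $\mu_{\ell^n}$ has $\ell^e$ orbits, each with stabilizer $I_n$. By Shapiro's lemma, the stalk of $i^*R^kj_{n*}\Lambda\to\Psi^k_X(\Lambda)$ is the restriction map
$$H^k(I_n,\Lambda)^{\oplus\ell^e}\longrightarrow H^k(N,\Lambda)^{\oplus\ell^e}.$$
It is surjective, because $I_n/N\simeq\mathbf Z_\ell$ and so $N$ is a direct factor of $I_n$.

The divisor has finitely many components, so $e$ is bounded on $V(t)$. Hence, for large $n$, the sheaf $\Psi^k_X(\Lambda)$ is a quotient of $i^*R^kj_{n*}\Lambda$. It is constructible by (G1).

**Step 2: reduction to constant coefficients.** We argue by induction on $k$, for all $X,t,\mathcal F$ at once. The assertion is trivial for $k<0$. Assume it in all degrees less than $k$. We first note the following consequence.

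> $(*)$ Let $\mathcal G\in D^b_c(U,\Lambda)$ lie in degrees $\ge0$, and let $\mathcal F\to\mathcal G$ be injective on $\mathcal H^0$. Then $\Psi^k_X(\mathcal F)\to\Psi^k_X(\mathcal G)$ has constructible kernel.

Indeed, the cone $\mathcal Q$ lies in degrees $\geq0$. The kernel is a quotient of $\Psi_X^{k-1}(\mathcal Q)$. That sheaf has a finite filtration by subquotients of the sheaves $\Psi_X^{k-1-b}(\mathcal H^b\mathcal Q)$ with $b\geq0$, and these are constructible by induction.

By [SGA4, IX, 2.14], $\mathcal F$ embeds in a finite sum of sheaves $\pi_*\Lambda$, with $\pi:U'\to U$ finite and $U'$ integral. By Zariski's main theorem, $\pi$ is the restriction over $U$ of a finite morphism $\bar\pi:X_1\to X$ with $X_1$ integral. We have $\Psi^k_X(\pi_*\Lambda)=\bar\pi_*\Psi^k_{X_1}(\Lambda)$. By $(*)$, we may therefore assume that $X$ is integral, $t\ne0$ and $\mathcal F=\Lambda$.

**Step 3: descent.** Apply (G2) to $Z=V(t)$. This gives the schemes $X_\alpha$ and a proper surjection $h:X'\to X$. Consider the maps
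$$\Psi^k_X(\Lambda)\longrightarrow\Psi^k_X(Rh_*\Lambda)=\mathcal H^k\big(Rh_*\Psi_{X'}(\Lambda)\big)\longrightarrow h_*\Psi^k_{X'}(\Lambda).\tag{2}$$

The first map has constructible kernel by $(*)$, since $h$ is surjective. The kernel of the second has a finite filtration by subquotients of the sheaves $R^bh_*\Psi_{X'}^{k-b}(\Lambda)$ with $b\ge1$. These are constructible by induction and properness. So the composite (2) has constructible kernel.

The composite is adjoint to the base change map
$$\beta:h^*\Psi^k_X(\Lambda)\longrightarrow\Psi^k_{X'}(\Lambda).$$
On an open subset of $X'$ which maps to $X_\alpha$, the map $\beta$ factors through the pull-back of $\Psi^k_{X_\alpha}(\Lambda)$. That sheaf is constructible by Step 1. Hence $\operatorname{im}\beta$ is locally a subquotient of a constructible sheaf, and so is constructible.

The image of (2) lies in the constructible sheaf $h_*(\operatorname{im}\beta)$. Thus (2) has constructible kernel and image, and its source is constructible. ∎

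**Corollary 7.** *For $\mathcal F$ constructible on $U=X[1/t]$, we have $[Rj_*\mathcal F]-[j_!\mathcal F]\in J(X)$.*

*Proof.* By Lemma 5, it suffices to consider the stalk of $Rj_*\mathcal F$ at a point $z\in V(t)$. Put $\Gamma=\mathrm{Gal}(\bar z/z)$ and $H=\mathbf Z_\ell(1)\rtimes\Gamma$.

The scheme $X_{(\bar z)}\times_XU_\infty$ is a pro-étale $H$-torsor over $X^h_z\times_XU$, where $X_z^h$ is the henselization. Its cohomology groups $M^k=\Psi^k_X(\mathcal F)_{\bar z}$ are continuous $H$-modules. They are finite by Proposition 6. The Hochschild–Serre spectral sequence gives $\Gamma$-equivariant exact sequences
$$0\to H^1(\mathbf Z_\ell(1),M^{k-1})\to(R^kj_*\mathcal F)_{\bar z}\to H^0(\mathbf Z_\ell(1),M^k)\to0.$$
A pro-$\ell$ group has nonzero invariants in every nonzero finite $\Lambda$-module on which it acts. So (G1) shows that $M^k=0$ for large $k$.

For a finite $H$-module $M$ over $\Lambda$, put
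$$\epsilon(M)=[H^0(\mathbf Z_\ell(1),M)]-[H^1(\mathbf Z_\ell(1),M)]\in K_c(z,\Lambda).$$
The class of the stalk is $\sum_k(-1)^k\epsilon(M^k)$.

The function $\epsilon$ is additive in short exact sequences. On a simple $H$-module $M$ the normal pro-$\ell$ subgroup $\mathbf Z_\ell(1)$ acts trivially, and then $\epsilon(M)=[M]-[M(-1)]\in J(z)$. Hence every $\epsilon(M^k)$ lies in $J(z)$. ∎

*Proof of Theorem C.* All the functors involved commute with Tate twists, so they preserve the ideals $J$.

By Nagata's theorem, write $f=\bar f\circ j$, with $j:X\to\overline X$ an open immersion and $\bar f$ proper. After blowing up, we may assume that $\overline X\setminus X$ is locally the zero set of one function. Corollary 7 and Lemma 5 give $j_*\equiv j_!$ modulo $J(\overline X)$. Applying $\bar f_*$ gives $f_*\equiv f_!$.

By Lemma 5, the assertion about $f^!$ is Zariski local on $X$. So it suffices to treat smooth morphisms and closed immersions. If $f$ is smooth of relative dimension $d$, then $Rf^!=f^*(d)[2d]$. If $f$ is a closed immersion with open complement $j$, the localization triangle gives
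$$f^!=f^*-f^*j_*j^*\equiv f^*-f^*j_!j^*=f^*.$$
Together with (G1), these descriptions also show that $Rf^!$ preserves $D_c^b$. ∎

## 6. Proof of Theorem A

**(1)** A test point $\xi$ of $X$ over $S$ gives a test point $f(\xi)$ of $Y$ over $S$, and $\mathrm{Br}(\xi,f^*a)=\mathrm{Br}(f(\xi),a)$. This proves the assertion for $f^*$.

Let $\eta=(L,O,\sigma,y)$ be a test point of $Y$ over $S$. Apply proper base change and Theorem B to the $K$-scheme $X_y$. We obtain
$$\big(\mathrm{Br}(\eta,f_!a_j)\big)_j=\sum_ic_i\,\big(\mathrm{Br}(\xi_i,a_j)\big)_j,\qquad c_i\in\mathbf Q.$$
The data of the $\xi_i$ extend that of $\eta$, so the $\xi_i$ are test points of $X$ over $S$. If $(a_j)$ is $W$-compatible, the right side lies in $W$.

**(2)** In every datum, $\sigma$ acts trivially on $\mu_\ell(L)=\mu_\ell(\kappa)$. So $\mathrm{Br}(\xi,-)$ vanishes on the ideal $J$. Theorem C then gives
$$\mathrm{Br}(\eta,f_*a)=\mathrm{Br}(\eta,f_!a),\qquad\mathrm{Br}(\xi,f^!b)=\mathrm{Br}(\xi,f^*b).$$
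Hence (2) follows from (1).

**(3)** Brauer traces are multiplicative, which gives the assertion for $\otimes$. We claim that
$$\mathrm{Br}(\xi,R\mathcal Hom(a,b))=\mathrm{Br}(\xi^{-1},a)\,\mathrm{Br}(\xi,b).\tag{3}$$
The group $K_c(X,\Lambda)$ is generated by the classes $[u_!\mathcal L]$, with $u$ an immersion and $\mathcal L$ locally constant. For these,
$$R\mathcal Hom(u_!\mathcal L,\mathcal G)=Ru_*(\mathcal L^\vee\otimes Ru^!\mathcal G).$$
By Theorem C, its class is congruent modulo $J(X)$ to that of $u_!(\mathcal L^\vee\otimes u^*\mathcal G)$. This proves (3). Since $\xi^{-1}$ is over $S$ whenever $\xi$ is, the assertion for $R\mathcal Hom$ follows.

Finally, let $\omega$ be normalized. Apply Theorem C to the inclusion of $\overline{\{x\}}$. It shows that $[\omega|_x]\equiv[R\Gamma_x(\omega)]\equiv1$ modulo $J(x)$, for every $x\in X$. So $\mathrm{Br}(\xi,\omega)=1$, and (3) gives
$$\mathrm{Br}(\xi,Da)=\mathrm{Br}(\xi^{-1},a).$$
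Hence $D$ preserves $W$-compatibility for every $W$.

Taking $W=W_0$ gives the last assertion of the theorem. ∎
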